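\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\curl}{curl}

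\begin{document}

\title{Global solutions with finitely many singular times to the 2D compressible nematic liquid crystal flows with arbitrary finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider compressible nematic liquid crystal flows on the two-dimensional torus, with a director taking values in $\Sp$, a pressure $a\rho^\gamma$, and a bulk viscosity that grows like $\rho^\beta$ at high densities, where $1<\beta<\gamma$. For every initial datum of finite energy we construct a global weak solution that is regular except at finitely many times. At each positive singular time a harmonic sphere separates from the director and the energy drops by at least $4\pi$. This is a compressible counterpart of the theorem of Lin--Lin--Wang and Hong. It needs no geometric angle condition, no smallness of the data and no largeness of the viscosity, and the initial density may vanish and be unbounded. The main step is a smoothing theorem for the fluid: as long as the director does not concentrate, the density is bounded at all positive times. We also show that this smoothing fails when $\beta\geq\gamma$.
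\end{abstract}

\noindent\textbf{Keywords:} Compressible nematic liquid crystal flows; finite energy data; singular times; harmonic spheres; vacuum

\medskip
\noindent\textit{2020 AMS Subject Classification}: 76A15, 76N10, 35Q35, 58E20

\section{Introduction and main results}

On the torus $\T=\mathbb{R}^2/\mathbb{Z}^2$, the isentropic flow of a compressible nematic liquid crystal is described by the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t+\Dv(\rho\bu)=0,\\
&(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla\big((\mu+\lambda(\rho))\Dv\bu\big)-\Dv\M,\\
&\bd_t+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho\geq0$, the velocity $\bu\in\mathbb{R}^2$ and the director $\bd\in\Sp\subset\mathbb{R}^3$. The pressure is $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and the elastic stress is
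\[
\M_{ij}=\partial_i\bd\cdot\partial_j\bd-\tfrac12|\nabla\bd|^2\delta_{ij}.
\]
The shear viscosity $\mu$ is a positive constant. We assume that $\nu(\rho):=2\mu+\lambda(\rho)$ belongs to $C^1([0,\infty))\cap C^\infty((0,\infty))$ and satisfies
\begin{equation}\label{visc}
c_*^{-1}(1+\rho)^\beta\leq\nu(\rho)\leq c_*(1+\rho)^\beta,\qquad 0\leq\rho\nu'(\rho)\leq c_*\nu(\rho)
\end{equation}
for some $\beta>1$ and $c_*\geq1$. The model case is the Vaigant--Kazhikhov law $\lambda=\rho^\beta$. Condition \eqref{visc} also allows $\lambda$ to be constant on any prescribed bounded range of densities. The initial condition is
\begin{equation}\label{ic}
(\rho,\rho\bu,\bd)|_{t=0}=(\rho_0,\mm_0,\bd_0).
\end{equation}
Mass and momentum are conserved. The value of the mass plays no role in the proofs and the system is Galilean invariant, so we take
\begin{equation}\label{norm}
\int_{\T}\rho_0\dd x=1,\qquad\int_{\T}\mm_0\dd x=0 .
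\end{equation}

System \eqref{sys} is the compressible form of Lin's simplification \cite{Lin} of the theory of Ericksen \cite{Eri} and Leslie \cite{Les}. Its last equation is a transported harmonic map heat flow. On a surface that flow can blow up \cite{CDY}, but Struwe \cite{Str} showed that every map of finite energy generates a global solution with only finitely many singular times. Lin, Lin and Wang \cite{LLW} and Hong \cite{Hong} proved the same for incompressible liquid crystal flows of constant density; see \cite{HLW} for general Leslie stresses and \cite{LLWWZ} for examples of blow-up. Their theorem is the basic large data result of the two-dimensional theory. To our knowledge, no such theorem was available for a compressible model.

The large data results for compressible flows prevent the director from concentrating. Within the weak solution theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, Jiang, Jiang and Wang \cite{JJW1,JJW2} and Lin, Lai and Wang \cite{LLaiW} confine $\bd_0$ to a hemisphere or to a smaller cap. This is the geometric angle condition, used for incompressible flows in \cite{LLZ}. Regular solutions require in addition some control of compression by the bulk viscosity. One possibility is a constant bulk viscosity that is large in terms of the data. Danchin and Mucha \cite{DM} obtained in this way global solutions of the Navier--Stokes equations with merely bounded density, in the class introduced by Hoff \cite{Hoff} and Desjardins \cite{Des}; see also \cite{PV} for uniqueness. Liu, Ma and Xu \cite{LMX} carried the construction over to liquid crystals, for bounded $\rho_0$, for $(\bu_0,\nabla\bd_0)\in H^1$, and for an $\mathbb{S}^1$-valued director satisfying the angle condition. Their paper is the starting point of ours.

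The other possibility is a bulk viscosity that grows with the density, and then no relation between the coefficients and the data is needed. For the Navier--Stokes equations with $\lambda=\rho^\beta$, global strong solutions were found by Vaigant and Kazhikhov \cite{VK} for $\beta>3$ (see also \cite{Per,JWX}) and by Huang and Li \cite{HL} for $\beta>4/3$. Fan, Jiang, Li and L\"u \cite{FJLL} recently reached $\beta>1$; for further progress see \cite{FHL,LLY}. For \eqref{sys} with $\beta>4/3$, Zhong and Zhou \cite{ZZ} constructed global strong solutions under the angle condition, and Lei and Wang \cite{LW} removed that condition for planar directors. Mei and Yang \cite{MY} treated radially symmetric flows with $\beta>1$. In all these results for \eqref{sys} the initial density is bounded, the initial velocity has at least one derivative, and no harmonic sphere can form.

The obstacle to passing through a singularity of the director is the following. Near such a time the energy bounds the elastic force only in $L^2_tL^1_x$, which gives no upper bound for the density. The flow must therefore be restarted from a state about which nothing is known except that its energy is finite. One needs a theory in which an unbounded density in $L^\gamma$ and a velocity with no derivative produce a regular solution. In this paper we develop such a theory and use it to remove the angle condition.

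\medskip
\noindent\textbf{Notations.} (1) We write $\int f=\bar f=\int_{\T}f\dd x$ and $\|f\|_p=\|f\|_{L^p(\T)}$. The material derivative is $\dot f=\frac{D}{Dt}f=f_t+\bu\cdot\nabla f$. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\cR_{ij}=\partial_i\partial_j\Delta^{-1}$, where $\Delta^{-1}f$ is the solution with zero mean of $\Delta g=f-\bar f$. Repeated indices are summed.

\smallskip
\noindent(2) The vorticity, the effective viscous flux, the elastic energy density and the tension field are
\[
\omega=\curl\bu,\qquad F=\nu(\rho)\Dv\bu-P,\qquad e=\tfrac12|\nabla\bd|^2,\qquad\bh=\Delta\bd+|\nabla\bd|^2\bd .
\]
Thus $(\Dv\M)_i=\bh\cdot\partial_i\bd$, and the last two equations of \eqref{sys} become
\begin{equation}\label{mom}
\rho\dot\bu+\Dv\M=\nabla F+\mu\nabla^\perp\omega,\qquad\dot\bd=\bh .
\end{equation}

\noindent(3) With $\mm=\rho\bu$ and $G(\rho)=\frac{a}{\gamma-1}(\rho^\gamma-\gamma\rho+\gamma-1)\geq0$, the energy and the dissipation are
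\[
\cE=\int\Big(\frac{|\mm|^2}{2\rho}+G(\rho)+e\Big),\qquad
\cD=\int\big(\mu\omega^2+\nu(\rho)(\Dv\bu)^2+|\bh|^2\big).
\]
Where $\rho=0$, the quotient $|\mm|^2/\rho$ is $0$ if $\mm=0$ and $+\infty$ otherwise. Each of the three parts of $\cE$ is weakly lower semicontinuous as a function of
\[
U=(\rho,\mm,\bd)\in\mathcal X:=L^\gamma\times L^{\frac{2\gamma}{\gamma+1}}\times H^1 .
\]

Besides \eqref{norm}, our only assumption on the data is
\begin{equation}\label{data}
0\leq\rho_0\in L^\gamma(\T),\qquad|\mm_0|^2/\rho_0\in L^1(\T),\qquad\bd_0\in H^1(\T;\Sp),
\end{equation}
that is, their energy $\cE_0$ is finite. A \emph{weak solution} is a solution of \eqref{sys} in the sense of distributions such that $\rho\geq0$, $|\bd|=1$, $\bu\in L^2_tH^1$, $\cE\in L^\infty_t$, $\cD\in L^1_t$, and $U$ is weakly continuous with values in $\mathcal X$ and satisfies \eqref{ic}. We call it \emph{regular} on an open interval if, for every compact subinterval $J$ and every $p<\infty$,
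\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\rho\in L^\infty(J\times\T)\cap C(J;L^p),\qquad\bu\in L^\infty(J;W^{1,p}),\\
&\sqrt\rho\,\dot\bu\in L^\infty(J;L^2),\qquad\dot\bu\in L^2(J;H^1),\\
&F,\ \omega\in L^\infty(J;H^1)\cap L^2(J;W^{1,p}),\\
&\bd\in L^\infty(J;H^3),\qquad\bd_t\in L^\infty(J;H^1).
\end{aligned}
\right.
\end{equation}
This is regularity of Hoff's type, as in \cite{DM,LMX}. It allows jumps of the density, which the flow transports.

Our main result is the following.

\begin{Theorem}\label{th1}
Assume \eqref{visc} with $1<\beta<\gamma$, and let the data satisfy \eqref{norm} and \eqref{data}. Then \eqref{sys}, \eqref{ic} has a weak solution on $[0,\infty)\times\T$, and there are times
\[
0=T_0<T_1<\dots<T_L<T_{L+1}=\infty,\qquad 0\leq L\leq\frac{\cE_0}{4\pi},
\]
with the following properties.

\emph{(1)} For $0\leq k\leq L$, the solution is regular on $(T_k,T_{k+1})$. For every $t$ in this interval, $\bd\in L^2(T_k,t;H^2)$ and
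\begin{equation}\label{eneq}
\cE(t)+\int_{T_k}^t\cD\dd s=\cE(T_k).
\end{equation}

\emph{(2)} For $1\leq k\leq L$, one has $\liminf_{t\uparrow T_k}(T_k-t)\|\nabla^2\bd(t)\|_2^2>0$. There are $t_j\uparrow T_k$, $x_j\in\T$ and $r_j\to0$ such that $\bd(t_j,x_j+r_j\,\cdot)$ converges in $H^1_{loc}(\mathbb{R}^2)$ to a nonconstant harmonic map of finite energy, and
\begin{equation}\label{drop}
\cE(T_k)\leq\lim_{t\uparrow T_k}\cE(t)-4\pi .
\end{equation}

\emph{(3)} Along some sequence $t_j\to\infty$, one has $\rho(t_j)\to1$ in $L^\gamma$ and $\bu(t_j)\to0$ in $H^1$, and $\bd(t_j)$ converges weakly in $H^1$ to a harmonic map from $\T$ to $\Sp$.
\end{Theorem}

When harmonic spheres are excluded, we obtain global regularity in the energy class.

\begin{Corollary}\label{cor}
In Theorem \ref{th1}, suppose that $\cE_0<4\pi$, or that $\bd_0\cdot\mathbf n\geq0$ a.e.\ for some $\mathbf n\in\Sp$. Then the solution can be chosen regular on $(0,\infty)$. This applies to every $\mathbb{S}^1$-valued $\bd_0$. In particular, for $1<\beta<\gamma$ the compressible Navier--Stokes equations on $\T$ have, for all data of finite energy, a global weak solution that is regular for $t>0$ and satisfies the energy equality.
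\end{Corollary}

\begin{Remark}
1. The last assertion of the corollary is a compressible version of the smoothing of Leray solutions in two dimensions, and it also appears to be new. The exponent range $\beta>1$ is not new for strong solutions of the Navier--Stokes equations \cite{FJLL}. What matters here is that the bound for the density at positive times does not depend on $\|\rho_0\|_\infty$ or on any derivative of the initial velocity.

2. Theorem \ref{th1} does not cover a bulk viscosity that is constant for all densities, as in \cite{LMX}. We do not prove uniqueness, and we do not construct a solution with $L\geq1$.
\end{Remark}

The restriction $\beta<\gamma$ cannot be dropped from Theorem \ref{th1}.

\begin{Theorem}\label{th2}
Assume \eqref{visc} with $1<\gamma\leq\beta$, and let the data satisfy \eqref{norm} and \eqref{data}. If a weak solution is regular on some interval $(0,T)$ and $\bd\in L^2(0,T;H^2)$, then $\rho_0\in L^q$ for every $q<\infty$. Hence assertion \emph{(1)} of Theorem \ref{th1} fails, for example, when $\rho_0=c|x|^{-1/\beta}$ on $[-\frac12,\frac12]^2$, $\mm_0=0$ and $\bd_0$ is constant.
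\end{Theorem}

We now describe the proofs. The scheme of restarting at each singular time is Struwe's \cite{Str}. We control the concentration of the director by its own equation alone, using cutoff functions that move with a local average of the velocity, a device used for the Navier--Stokes equations in \cite{Vas}. The main work concerns the density. It rests on the equation of Vaigant and Kazhikhov \cite{VK},
\begin{equation}\label{theta}
\frac{D}{Dt}\theta(\rho)+P(\rho)=-F,\qquad\theta(\rho):=\int_1^\rho\frac{\nu(z)}{z}\dd z .
\end{equation}

The first difficulty is to produce an upper bound that is absent initially. For $\beta<\gamma$ the pressure is a superlinear damping term for $\theta\sim\rho^\beta$. By keeping this term in the $L^q$ estimate of \cite{VK}, we bound every finite $L^q$ norm of $\rho$ at positive times. This suffices for an $H^1$ estimate on a short interval, during which the damping makes the density bounded. We then propagate the bound. For this we combine the logarithmic estimate of Huang and Li \cite{HL} with a splitting of $F$ at a length scale that follows the $H^1$ norm of the solution.

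The second difficulty is the compactness of approximate densities. Since $\nu$ depends on $\rho$, the usual argument with $\rho\log\rho$ leaves a term containing $F$, and for finite energy data we have no bound for $F$ in $L^1_tL^\infty_x$ near $t=0$. We use instead that \eqref{theta} is a contraction in the variable $\theta$, whatever the size of $F$. This controls oscillations outside a set of small mass. A one-sided comparison then shows that small regions of almost vacuum cannot expand inside the fluid and create new oscillations.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 collects standard inequalities, the local theory and two lemmas on maps into $\Sp$. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{th2} in Section 4.

\section{Preliminaries}

We begin with some known inequalities. The first is the Gagliardo--Nirenberg inequality and the second follows from \cite{CLMS}. The next two are the classical logarithmic estimates for the div--curl system; see \cite{BKM}.

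\begin{Lemma}
For functions $f$ and vector fields $\bv$ on $\T$, and for $2\leq k<\infty$,
\begin{gather}
\|f\|_k\leq C\sqrt k\,\|f\|_2^{2/k}\|f\|_{H^1}^{1-2/k},\label{GN}\\
\Big|\int f\det\nabla\bv\Big|\leq C\|\nabla f\|_2\|\nabla\bv\|_2^2 .\label{jac}
\end{gather}
If $V=\|\Dv\bv\|_\infty+\|\curl\bv\|_\infty$, then
\begin{gather}
|\bv(x)-\bv(y)|\leq CV|x-y|\log\big(2+|x-y|^{-1}\big),\label{LL}\\
\|\nabla\bv\|_\infty\leq C(1+V)\log\big(2+\|\nabla^2\bv\|_4\big).\label{BKM}
\end{gather}
The constants are absolute.
\end{Lemma}

If $\rho\geq0$, $\int\rho=1$ and $\int\rho\bv=0$, then $\bar\bv=\int\rho(\bar\bv-\bv)$. The inequalities of H\"older and Sobolev--Poincar\'e therefore give
\begin{equation}\label{poin}
\|\bv\|_{H^1}\leq C_\gamma\|\rho\|_\gamma\|\nabla\bv\|_2 .
\end{equation}

We use the standard local theory only for smooth data without vacuum. See \cite{Sol,VK} for the fluid equations and \cite{HWW,ZZ,LW} for their coupling with the director equation.

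\begin{Lemma}\label{local}
For smooth data with $\rho_0>0$ and $|\bd_0|=1$, system \eqref{sys} has a unique smooth solution with $\rho>0$ and $|\bd|=1$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\[
\sup_{t<T^*}\big(\|1/\rho\|_\infty+\|\rho\|_{W^{1,4}}+\|\bu\|_{H^2}+\|\bd\|_{H^3}\big)+\int_0^{T^*}\|\bu\|_{W^{2,4}}^2\dd t=\infty .
\]
\end{Lemma}

The next two lemmas go back to \cite{SaU,Str}. We include their short proofs. For $0<r\leq\frac18$ put
\[
\cC_r(\bd)=\sup_{x\in\T}\int_{B_r(x)}e .
\]
Fix $\phi\in C_c^\infty(B_2)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_1$, and let $\phi_{x,r}=\phi((\cdot-x)/r)$. By covering, $\int_{B_{2r}(x)}e\leq C\cC_r(\bd)$.

\begin{Lemma}\label{small}
There is an absolute constant $\varepsilon_0>0$ such that, if $\bd\in H^2(\T;\Sp)$, $\cC_r(\bd)\leq\varepsilon_0$ and $\varphi=\phi_{x,r}$, then
\begin{gather}
\|\varphi\nabla^2\bd\|_2^2\leq C\Big(\|\varphi\bh\|_2^2+r^{-2}\int_{B_{2r}(x)}e\Big),\label{s1}\\
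\|\varphi e\|_2^2\leq C\cC_r(\bd)\big(\|\varphi\bh\|_2^2+r^{-2}\cC_r(\bd)\big),\label{s2}\\
\|\nabla^2\bd\|_2^2\leq C\big(\|\bh\|_2^2+r^{-2}\|\nabla\bd\|_2^2\big).\label{s3}
\end{gather}
\end{Lemma}

\begin{proof}
Let $I=\int_{B_{2r}(x)}e$. The embedding $W^{1,1}(\mathbb{R}^2)\subset L^2(\mathbb{R}^2)$ gives
\[
\|\varphi e\|_2^2\leq CI\big(\|\varphi\nabla^2\bd\|_2^2+r^{-2}I\big).
\]
Integration by parts and the identity $|\Delta\bd|^2=|\bh|^2+4e^2$ give
\[
\|\varphi\nabla^2\bd\|_2^2\leq C\big(\|\varphi\bh\|_2^2+\|\varphi e\|_2^2+r^{-2}I\big).
\]
For small $\varepsilon_0$ these two inequalities imply \eqref{s1} and \eqref{s2}. Summing \eqref{s1} over a cover with bounded overlap yields \eqref{s3}.
\end{proof}

\begin{Lemma}\label{bubble}
Let $\bd_j\in H^2(\T;\Sp)$ have tension fields $\bh_j$ and converge weakly in $H^1$ to $\bd_*$. Suppose that $\|\nabla^2\bd_j\|_2/(1+\|\bh_j\|_2)\to\infty$. Then, along a subsequence, there are $x_j\in\T$ and $r_j\to0$ such that $\bd_j(x_j+r_j\,\cdot)$ converges in $H^1_{loc}(\mathbb{R}^2)$ to a harmonic map of finite energy whose image is dense in $\Sp$. Along this subsequence,
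\[
\tfrac12\|\nabla\bd_*\|_2^2\leq\liminf_j\tfrac12\|\nabla\bd_j\|_2^2-4\pi .
\]
\end{Lemma}

\begin{proof}
Let $r_j$ be the largest $r\leq\frac18$ with $\cC_r(\bd_j)\leq\varepsilon_0$. By \eqref{s3} and the hypothesis, $r_j(1+\|\bh_j\|_2)\to0$. In particular, for large $j$ some ball $B_{r_j}(x_j)$ carries the energy $\varepsilon_0$ exactly, and we may assume $x_j\to x_*$. By \eqref{s1} the rescaled maps are bounded in $H^2_{loc}(\mathbb{R}^2)$, and their tension fields tend to zero in $L^2_{loc}$. A subsequence converges in $H^1_{loc}$ to a harmonic map of finite energy, which has energy $\varepsilon_0$ in $B_1$.

This map extends to a nonconstant harmonic map from $\Sp$ to $\Sp$ \cite{SaU}. It is therefore a rational function of $z$ or of $\bar z$, so the extension is onto and has energy at least $4\pi$. Thus $\liminf_j\frac12\int_{B_r(x_*)}|\nabla\bd_j|^2\geq4\pi$ for every $r>0$. We conclude by using lower semicontinuity outside $B_r(x_*)$ and letting $r\to0$.
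\end{proof}

\section{Proof of Theorem \ref{th1}}

Throughout this section $1<\beta<\gamma$. Up to and including Proposition \ref{high}, $(\rho,\bu,\bd)$ is a smooth solution on $[0,T)\times\T$ with positive density, satisfying \eqref{norm} and $\cE(0)\leq E$. Constants may always depend on $\mu,a,\gamma,\beta,c_*$ and $E$.

\begin{Lemma}
For $0\leq t<T$,
\begin{gather}
\cE(t)+\int_0^t\cD\dd s=\cE(0),\qquad\|\bu\|_{H^1}^2\leq C\cD,\label{energy}\\
\|\partial_tU\|_{H^{-3}}\leq C(1+\cD^{1/2}).\label{equi}
\end{gather}
\end{Lemma}

\begin{proof}
Differentiating $\dot\bd=\bh$ in $x_j$ and multiplying by $\partial_j\bd$, we find
\begin{equation}\label{loce}
e_t+\Dv(e\bu)-\partial_j(\bh\cdot\partial_j\bd)+|\bh|^2=-\M:\nabla\bu .
\end{equation}
We integrate this identity, test the momentum equation with $\bu$, and use $\ddt\int G(\rho)=-\int P\Dv\bu$. The sum is the energy identity. The bound for $\bu$ follows from \eqref{poin} and $\|\nabla\bu\|_2^2=\|\omega\|_2^2+\|\Dv\bu\|_2^2$. Since $\beta<\gamma$, we have $\|\nu\Dv\bu\|_1\leq\|\nu\|_1^{1/2}\cD^{1/2}\leq C\cD^{1/2}$. Hence all fluxes and source terms in \eqref{sys} are bounded in $L^1$ by $C(1+\cD^{1/2})$, which gives \eqref{equi}.
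\end{proof}

The next lemma shows that the director needs a definite time to concentrate.

\begin{Lemma}\label{noconc}
There is $\varepsilon_1>0$, depending only on $E$ and the coefficients, with the following property. If $0<r\leq\frac18$ and $\cC_r(\bd(t_0))\leq\varepsilon_1$, then
\[
\int_{t_0}^{\min\{t_0+r^2,\,T\}}\|\nabla^2\bd\|_2^2\dd t\leq C .
\]
\end{Lemma}

\begin{proof}
The function $\varepsilon(t)=\cC_r(\bd(t))$ is continuous. We work on an interval starting at $t_0$ on which $\varepsilon\leq\varepsilon_0$. Let $x(t)$ be a path whose velocity $x'(t)$ is the mean of $\bu(t)$ over $B_{2r}(x(t))$, and set $\varphi=\phi_{x(t),r}$. By Poincar\'e's inequality, $\|(\bu-x')\cdot\nabla\varphi\|_2\leq C\|\nabla\bu\|_2$. Multiplying \eqref{loce} by $\varphi^2$ therefore gives
\[
\ddt\int\varphi^2e+\|\varphi\bh\|_2^2\leq C\|\varphi e\|_2\|\nabla\bu\|_2+Cr^{-1}\varepsilon^{1/2}\|\varphi\bh\|_2 .
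\]
By \eqref{s2} and Young's inequality,
\[
\ddt\int\varphi^2e\leq C\big(\|\nabla\bu\|_2^2+r^{-2}\big)\varepsilon .
\]
The path can be made to reach any given point at a given time. Consequently
\[
\varepsilon(t)\leq C\varepsilon(t_0)+C\int_{t_0}^t\big(\|\nabla\bu\|_2^2+r^{-2}\big)\varepsilon\dd s .
\]
Gr\"onwall's lemma and \eqref{energy} give $\varepsilon(t)\leq C\varepsilon_1$ as long as $t\leq t_0+r^2$. If $C\varepsilon_1\leq\varepsilon_0/2$, the condition $\varepsilon\leq\varepsilon_0$ persists on the whole interval. It remains to integrate \eqref{s3}.
\end{proof}

We now estimate the fluid under the assumption
\begin{equation}\label{Lambda}
T+\int_0^T\|\nabla^2\bd\|_2^2\dd t\leq\Lambda .
\end{equation}
Constants may depend on $\Lambda$, but on no norm of the initial data other than the energy. Put
\[
H(t)=1+\cD(t)+\|\nabla^2\bd(t)\|_2^2,\qquad\text{so that}\quad\int_0^TH\dd t\leq C .
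\]
Equation \eqref{theta} follows from $\dot\rho=-\rho\Dv\bu$. The function $\theta$ is an increasing bijection from $(0,\infty)$ onto $\mathbb{R}$. It satisfies $\theta(\rho)\leq C\rho^\beta$, and $\theta(\rho)\geq c\rho^\beta$ for $\rho\geq2$. As in \cite{VK}, let
\[
\xi=\Delta^{-1}\Dv(\rho\bu),\qquad\Theta=\theta(\rho)+\xi .
\]
Applying $\Delta^{-1}\Dv$ to the momentum equation gives $F-\bar F=\xi_t+\cR_{ij}(\rho u^iu^j+\M_{ij})$. Thus
\begin{equation}\label{Theta}
\dot\Theta+P=g,\qquad g:=-\bar F+u^j\cR_{ij}(\rho u^i)-\cR_{ij}(\rho u^iu^j)-\cR_{ij}\M_{ij}.
\end{equation}

\begin{Proposition}\label{Lq}
Under \eqref{Lambda}, for every $q<\infty$,
\begin{equation}\label{Lqbound}
\|\rho(t)\|_q\leq C_q\,t^{-\frac1{\gamma-\beta}},\qquad0<t<T .
\end{equation}
\end{Proposition}

\begin{proof}
Fix a real number $p\geq3$, on which the constants may depend, and put
\[
k=p+\frac1\beta,\qquad N_p=\|\rho\|_{\beta p+1}=\|\rho\|_{\beta k}\geq1,\qquad y=1+\int\rho\,\Theta_+^p .
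\]

\emph{Step I: comparison of $y$ with $N_p$.} H\"older's inequality gives $\int\rho|f|^p\leq N_p\|f\|_k^p$ for any $f$. By Sobolev's inequality,
\[
\|\xi\|_k\leq C\|\rho\bu\|_{\frac{2k}{k+2}}\leq C\|\sqrt\rho\|_k\|\sqrt\rho\,\bu\|_2\leq CN_p^{1/2}.
\]
Hence $\int\rho(1+|\xi|)^p\leq CN_p^{1+p/2}$. Consider the set $S=\{\rho\geq2,\ \theta(\rho)\geq2|\xi|\}$, which does not depend on $p$. On $S$ we have $\Theta\geq c\rho^\beta$, and outside $S$ we have $\rho^\beta\leq C(1+|\xi|)$. Since $1+p/2<\beta p+1$, Young's inequality gives
\begin{equation}\label{onS}
N_p^{\beta p+1}\leq2\int_S\rho^{\beta p+1}+C .
\end{equation}
Together with $\Theta_+\leq C\rho^\beta+|\xi|$, this proves
\begin{equation}\label{yN}
C^{-1}N_p^{\beta p+1}\leq y\leq CN_p^{\beta p+1}.
\end{equation}

\emph{Step II: the source term.} Define $l<\infty$ by $\frac2l=\frac1k-\frac1{\beta k}$, which is possible because $\beta>1$. The boundedness of $\cR_{ij}$ on Lebesgue spaces and \eqref{energy} give
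\[
\|g\|_k\leq\|\nu\|_1^{1/2}\cD^{1/2}+\|P\|_1+CN_p\|\bu\|_l^2+C\|\nabla\bd\|_{2k}^2\leq CHN_p^\beta .
\]
By \eqref{yN}, it follows that
\[
\int\rho\,\Theta_+^{p-1}|g|\leq y^{1-\frac1p}N_p^{\frac1p}\|g\|_k\leq CHy .
\]
Multiplying \eqref{Theta} by $p\rho\,\Theta_+^{p-1}$, we obtain
\begin{equation}\label{yeq}
\Big|y'+p\int\rho P\,\Theta_+^{p-1}\Big|\leq CHy .
\end{equation}
The assumption $\beta<\gamma$ has not been used in Steps I and II.

\emph{Step III: the damping term.} Let $\tilde p=p-1+\gamma/\beta>p$ and $\kappa=(\gamma-\beta)/(\beta p+1)$. By \eqref{onS} with $\tilde p$ in place of $p$, and because $N_{\tilde p}\geq N_p$,
\[
\int\rho P\,\Theta_+^{p-1}\geq c\int_S\rho^{\beta\tilde p+1}\geq cN_{\tilde p}^{\beta\tilde p+1}-C\geq cy^{1+\kappa}-C .
\]
Thus $y'+cy^{1+\kappa}\leq CHy$. The function $z=y\exp(-C\int_0^tH\dd s)$ satisfies $z'\leq-cz^{1+\kappa}$, so $y(t)\leq Ct^{-1/\kappa}$ whatever the value of $y(0)$. By \eqref{yN} this is \eqref{Lqbound} with $q=\beta p+1$, and $p$ is arbitrary.
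\end{proof}

Fix $\sigma\in(0,T)$. From now on constants may also depend on $\sigma$, and we work on $[\sigma/4,T)$. There all finite Lebesgue norms of $\rho$, $P$ and $\nu$ are bounded.

Write $Z=\|\nabla^3\bd\|_2$. Since $\|\nabla\bd\|_2\leq C$, interpolation gives
\begin{equation}\label{dint}
\|\nabla\bd\|_4^2\leq C\|\nabla^2\bd\|_2,\qquad\|\nabla\bd\|_\infty^2+\|\nabla^2\bd\|_2^2\leq CZ,\qquad\|\nabla^2\bd\|_4^2\leq C\|\nabla^2\bd\|_2Z,
\end{equation}
and consequently
\begin{equation}\label{dint2}
\begin{gathered}
\|\nabla(|\nabla\bd|^2\bd)\|_2\leq C\|\nabla^2\bd\|_2Z^{1/2},\qquad\|\nabla\bh\|_2+\|\nabla\M\|_2\leq CZ,\\
\|\nabla\M\|_4\leq C\|\nabla^2\bd\|_2^{1/2}Z .
\end{gathered}
\end{equation}
Define
\[
\begin{gathered}
A^2=K_0\big(1+\|\nabla^2\bd\|_2^2\big)+\int\Big(\mu\omega^2+\frac{F^2}{\nu}-2\M:\nabla\bu\Big),\\
B^2=\|\sqrt\rho\,\dot\bu\|_2^2+Z^2+A^4,\qquad Q=1+\|\omega\|_4+\|F/\sqrt\nu\|_4 .
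\end{gathered}
\]
From $\Dv\bu=(F+P)/\nu$ we get $\|\nabla\bu\|_2\leq C(1+\|\omega\|_2+\|F/\sqrt\nu\|_2)$, and \eqref{dint} gives $\|\M\|_2\leq C\|\nabla^2\bd\|_2$. We can therefore fix the constant $K_0\geq1$ so large that $A\geq3$ and $A$ is comparable to $1+\|\omega\|_2+\|F/\sqrt\nu\|_2+\|\nabla^2\bd\|_2$. Then
\begin{equation}\label{Afacts}
\|\bu\|_{H^1}+|\bar F|\leq CA,\qquad\|\nabla\bu\|_4\leq CQ,\qquad\int_{\sigma/4}^TA^2\dd t\leq C\int_{\sigma/4}^TH\dd t\leq C .
\end{equation}
Finally, \eqref{mom} is a Helmholtz decomposition, so for $1<q<\infty$,
\begin{equation}\label{ell}
\|\nabla F\|_q+\|\nabla\omega\|_q\leq C_q\big(\|\rho\dot\bu\|_q+\|\nabla\M\|_q\big).
\end{equation}

In the next lemma the fluid terms are treated as in \cite{VK,HL}, and the elastic terms as in \cite{ZZ,LMX}.

\begin{Lemma}
On $[\sigma/4,T)$,
\begin{equation}\label{H1}
\ddt A^2+B^2\leq C\Big(A^4+AQ^2+\Big|\int F\det\nabla\bu\Big|\Big).
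\end{equation}
\end{Lemma}

\begin{proof}
Testing \eqref{mom} with $\dot\bu$ gives
\begin{equation}\label{test}
\|\sqrt\rho\,\dot\bu\|_2^2+\int F\Dv\dot\bu+\mu\int\omega\curl\dot\bu=\int\M:\nabla\dot\bu .
\end{equation}
We use $\ddt\int f=\int(\dot f+f\Dv\bu)$ and the identities
\[
\curl\dot\bu=\dot\omega+\omega\Dv\bu,\qquad
\Dv\dot\bu=\frac{D}{Dt}\frac{F+P}{\nu}+\frac{F+P}{\nu}\Dv\bu-2\det\nabla\bu .
\]
By \eqref{visc}, $|\dot\nu|\leq c_*\nu|\Dv\bu|$, and $\dot P=-\gamma P\Dv\bu$. Hence the two integrals on the left of \eqref{test} add up to
\[
\frac12\ddt\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)-2\int F\det\nabla\bu,
\]
up to an error of size at most
\[
C\int\Big(\omega^2+\frac{F^2+P^2}{\nu}\Big)|\Dv\bu|\leq CAQ^2 .
\]
The equation $\dot\bd=\bh$ implies
\begin{equation}\label{Mdot}
|\dot\M|\leq C\big(|\nabla\bd||\nabla\bh|+|\nabla\bd|^2|\nabla\bu|\big).
\end{equation}
Since $|\nabla\dot\bu-\frac D{Dt}\nabla\bu|\leq|\nabla\bu|^2$, we deduce from \eqref{dint} and \eqref{dint2} that
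\[
\Big|\int\M:\nabla\dot\bu-\ddt\int\M:\nabla\bu\Big|\leq C\big(AZ^{3/2}+A^2Z\big).
\]
Next we apply $\nabla$ to the director equation and test with $-\nabla\Delta\bd$. After integrating by parts in the transport term, we obtain
\begin{align*}
\frac12\ddt\|\nabla^2\bd\|_2^2+Z^2
&\leq C\|\nabla\bu\|_2\big(\|\nabla\bd\|_\infty Z+\|\nabla^2\bd\|_4^2\big)+\|\nabla(|\nabla\bd|^2\bd)\|_2Z\\
&\leq C\big(AZ^{3/2}+A^2Z\big).
\end{align*}
We add $2K_0$ times this inequality to twice \eqref{test}. Young's inequality then gives \eqref{H1}.
\end{proof}

The following proposition is the central estimate.

\begin{Proposition}\label{sup}
Under \eqref{Lambda},
\begin{equation}\label{supbound}
\sup_{\sigma/2\leq t<T}\big(\|\rho\|_\infty+A\big)+\int_{\sigma/2}^TB^2\dd t\leq C .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step I: an $H^1$ estimate on a short interval.} We have $\|\rho\dot\bu\|_{8/5}\leq\|\sqrt\rho\|_8B\leq CB$. By \eqref{ell} and the embedding $W^{1,8/5}\subset L^8$, it follows that $\|F\|_8+\|\omega\|_8\leq CB$. Interpolation between $L^2$ and $L^8$ gives
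\[
Q\leq CA^{1/3}B^{2/3},\qquad\Big|\int F\det\nabla\bu\Big|\leq C\|F\|_4AQ\leq CA^{4/3}B^{5/3}.
\]
Since $A\leq B$, inequality \eqref{H1} yields $\ddt A^2+\frac12B^2\leq CA^8$. By \eqref{Afacts} there is $t_0\in[\sigma/4,\sigma/3]$ with $A(t_0)\leq C$. Hence there is $\delta\in(0,\sigma/6]$, depending only on our constants, such that for $t_1=t_0+\delta$,
\begin{equation}\label{short}
\sup_{t_0\leq t\leq t_1}A+\int_{t_0}^{t_1}B^2\dd t\leq C .
\end{equation}

\emph{Step II: the density is bounded at time $t_1$.} On $[t_0,t_1]$ we have
\[
\|\xi\|_\infty\leq C\|\rho\bu\|_8\leq C\|\rho\|_{16}\|\bu\|_{16}\leq C .
\]
Away from the origin the kernel of $\cR_{ij}$ is bounded by $C|z|^{-2}$, and Morrey's inequality gives
\begin{equation}\label{morrey}
|\bu(x)-\bu(y)|\leq CQ|x-y|^{1/2}.
\end{equation}
As $|z|^{-3/2}\in L^{8/7}(\T)$, the commutator $u^j\cR_{ij}(\rho u^i)-\cR_{ij}(\rho u^iu^j)$ is bounded pointwise by $CQ\|\rho\bu\|_8$. Moreover $\|\cR_{ij}\M_{ij}\|_\infty\leq C\|\nabla\M\|_4$. Thus $\|g\|_\infty\leq CB$ on $[t_0,t_1]$.

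The bound for $\xi$ also gives $P\geq c\,\Theta_+^{\gamma/\beta}-C$. By \eqref{Theta}, along every particle path the function $z=\Theta-C\int_{t_0}^tB\dd s$ satisfies $z'\leq-cz_+^{\gamma/\beta}$. Therefore $z(t_1)\leq C\delta^{-\beta/(\gamma-\beta)}$, independently of $z(t_0)$. In view of \eqref{short}, we have proved
\begin{equation}\label{t1}
\|\rho(t_1)\|_\infty+A(t_1)\leq C .
\end{equation}

\emph{Step III: a logarithmic estimate.} Fix $t_2\in(t_1,T)$ and put
\[
R=\max_{[t_1,t_2]\times\T}\rho\geq1,\qquad\epsilon=\min\Big\{\frac{\beta-1}4,\frac12\Big\}.
\]
In the rest of the proof $t\in[t_1,t_2]$, and constants do not depend on $R$ or $t_2$. We have $\|F\|_2\leq CR^{\beta/2}A$, and \eqref{ell} gives $\|F\|_{H^1}+\|\omega\|_{H^1}\leq CR^{1/2}B$. By \eqref{GN},
\begin{equation}\label{Fk}
\|F\|_k\leq C_kR^{\beta/k}A^{2/k}(R^{1/2}B)^{1-2/k}.
\end{equation}
For $k>4$, interpolation between $L^2$ and $L^k$ now shows that $\|F/\sqrt\nu\|_4^2\leq C_kR^{\frac12+\frac\beta{k-2}}AB$. Also $\|\omega\|_4^2\leq CR^{1/2}AB$. Taking $k$ large, we get
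\begin{equation}\label{Q}
Q^2\leq CR^{\frac12+\epsilon}AB .
\end{equation}
By \eqref{jac}, $|\int F\det\nabla\bu|\leq CR^{1/2}A^2B$. So \eqref{H1} becomes
\[
\ddt\log A^2+\frac{B^2}{2A^2}\leq CR^{1+2\epsilon}A^2 .
\]
We integrate, using \eqref{Afacts} and \eqref{t1}. The negative variation of $\log A$ is at most its positive variation plus $\log A(t_1)$. Hence
\begin{equation}\label{log}
\sup_{[t_1,t_2]}\log A+\int_{t_1}^{t_2}\Big(\frac{|A'|}A+\frac{B^2}{A^2}\Big)\dd t\leq CR^{1+2\epsilon},
\qquad\int_{t_1}^{t_2}B\dd t\leq CR^{\frac12+\epsilon},
\end{equation}
where the second bound follows from the first and \eqref{Afacts} by the Cauchy--Schwarz inequality.

We shall also need
\begin{equation}\label{m8}
\|\rho\bu\|_8\leq CR^2A^{3/4}.
\end{equation}
To see this, interpolate between $L^2(\rho\dd x)$ and $L^k(\rho\dd x)$ with $k=8+\log A$. By \eqref{GN},
\[
\|\rho\bu\|_8\leq R^{7/8}\|\bu\|_{L^8(\rho\dd x)}\leq CR^{7/8}\big(R^{1/k}\sqrt k\,A\big)^{\frac34+\frac3{2(k-2)}}\leq CR\sqrt k\,A^{3/4},
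\]
and $\sqrt k\leq CR$ by \eqref{log}.

\emph{Step IV: splitting the flux at a moving scale.} Let $\zeta\in C_c^\infty(B_1)$ be radial and equal to $1$ near the origin. Set
\[
\mathbf K_r(z)=\zeta\Big(\frac zr\Big)\frac{z}{2\pi|z|^2},\qquad r=r(t)=\frac1{R^{10}A(t)}\leq\frac13 .
\]
Then $\curl\mathbf K_r=0$ and $\Dv\mathbf K_r=\delta_0-\psi_r$, where $\psi_r=r^{-2}\psi(\cdot/r)$ for a fixed $\psi\in C_c^\infty(B_1)$. Convolutions of two vector fields are taken with the scalar product. Convolving \eqref{mom} with $\mathbf K_r$, we obtain
\begin{equation}\label{split}
F=\psi_r*F+\mathbf K_r*\Dv\M+\mathbf K_r*(\rho\dot\bu).
\end{equation}
For the first term we use \eqref{Fk} with a fixed $k\geq(20+\beta)/\epsilon$, and $A^2\leq B$:
\[
\|\psi_r*F\|_\infty\leq Cr^{-2/k}\|F\|_k\leq CR^{\frac{20+\beta}k}A^{4/k}(R^{1/2}B)^{1-2/k}\leq CR^{\frac12+\epsilon}B .
\]
For the second term, \eqref{dint2} gives
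\[
\|\mathbf K_r*\Dv\M\|_\infty\leq Cr^{1/2}\|\nabla\M\|_4\leq CB .
\]
For the third, let $X(t)$ be a particle path and $W(t)=(\mathbf K_{r(t)}*(\rho\bu))(t,X(t))$. Since $(\rho\bu)_t=\rho\dot\bu-\Dv(\rho\bu\otimes\bu)$, we have
\[
W'=(\mathbf K_r*(\rho\dot\bu))(X)+I_1+I_2,
\]
where
\[
I_1=\int\partial_jK_r^i(X-y)\big(u^j(X)-u^j(y)\big)(\rho u^i)(y)\dd y,\qquad I_2=r'\,(\partial_r\mathbf K_r*(\rho\bu))(X).
\]
The integration by parts leading to $I_1$ produces no term at $y=X$, because $\bu(X)-\bu(y)$ vanishes there. Now $\|\mathbf K_r\|_{8/7}+r\|\partial_r\mathbf K_r\|_{8/7}\leq Cr^{3/4}$, and $r^{3/4}\|\rho\bu\|_8\leq C$ by \eqref{m8}. Thus
\[
|W|\leq C,\qquad|I_2|\leq C\frac{|r'|}r=C\frac{|A'|}A .
\]
By \eqref{morrey}, \eqref{Q} and \eqref{m8},
\[
|I_1|\leq CQr^{1/4}\|\rho\bu\|_8\leq CR^{1/2}(AB)^{1/2}\cdot R^{-5/2}A^{-1/4}\cdot R^2A^{3/4}=CAB^{1/2}\leq CB .
\]
We insert these bounds and \eqref{split} into \eqref{theta}, and drop the nonnegative term $P$. This gives
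\[
\ddt\big(\theta(\rho(t,X(t)))+W(t)\big)\leq CR^{\frac12+\epsilon}B+C\frac{|A'|}A .
\]
Integrating from $t_1$ along a path on which $\rho$ reaches the value $R$, and using \eqref{t1} and \eqref{log}, we find $\theta(R)\leq CR^{1+2\epsilon}$. Since $1+2\epsilon<\beta$, it follows that $R\leq C$. As $t_2<T$ is arbitrary and $t_1\leq\sigma/2$, estimate \eqref{supbound} now follows from \eqref{log}.
\end{proof}

Once the density is bounded, the remaining estimates follow the lines of \cite{Hoff,HL}.

\begin{Proposition}\label{high}
Under \eqref{Lambda}, all norms in \eqref{reg} over $J=[\sigma,T)$ are bounded in terms of $E,\Lambda,\sigma,p$ and the coefficients. Moreover, the smooth solution extends beyond $T$.
\end{Proposition}

\begin{proof}
\emph{Step I: the bounds.} Write the director equation as $\bd_t-\Delta\bd=\mathbf f$ with $\mathbf f=|\nabla\bd|^2\bd-\bu\cdot\nabla\bd$. By \eqref{supbound}, $\|\mathbf f\|_4\leq C$ on $[\sigma/2,T)$. Duhamel's formula and the heat kernel estimate $\|\nabla\mathrm e^{s\Delta}\mathbf f\|_\infty\leq Cs^{-3/4}\|\mathbf f\|_4$ give $\|\nabla\bd\|_\infty\leq C$ on $[2\sigma/3,T)$. On this interval \eqref{Mdot} and \eqref{Q} yield
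\[
\|\dot\M\|_2+\|\nabla\bu\|_4^2\leq CB .
\]
We have $\rho\dot u^i=\partial_j\Sigma_{ij}$, where $\Sigma_{ij}=\mu\partial_ju^i+((\nu-\mu)\Dv\bu-P)\delta_{ij}-\M_{ij}$. Applying $\partial_t+\Dv(\bu\,\cdot)$ gives
\begin{align*}
\rho\frac{D}{Dt}\dot u^i&=\partial_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\Dv\bu-\Sigma_{ik}\partial_ku^j\big)\\
&=\mu\Delta\dot u^i+\partial_i\big((\nu-\mu)\Dv\dot\bu\big)+\partial_j\Gamma_{ij},
\end{align*}
with $|\Gamma|\leq C(1+|\nabla\bu|^2+|\dot\M|)$. Testing with $\dot\bu$, we obtain
\[
\frac12\ddt\|\sqrt\rho\,\dot\bu\|_2^2+\int\big(\mu(\curl\dot\bu)^2+\nu(\Dv\dot\bu)^2\big)\leq CB\|\nabla\dot\bu\|_2 .
\]
We integrate from a time in $[2\sigma/3,3\sigma/4]$ at which $B\leq C$. As $\int\rho\dot\bu=0$, inequality \eqref{poin} applies to $\dot\bu$. So on $[3\sigma/4,T)$ we control $\sqrt\rho\,\dot\bu$ in $L^\infty_tL^2$ and $\dot\bu$ in $L^2_tH^1$. By \eqref{ell}, $F$ and $\omega$ are then bounded in $L^\infty_tH^1\cap L^2_tW^{1,p}$. Hence $\bu$ is bounded in $L^\infty_tW^{1,p}$, and $\bu_t=\dot\bu-\bu\cdot\nabla\bu$ in $L^2_tL^2$.

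It follows that $\bd_t=\bh-\bu\cdot\nabla\bd$ is bounded in $L^2_tH^1$, and so $\mathbf f_t$ is bounded in $L^2_tL^2$. We integrate the inequality $\ddt\|\nabla\bd_t\|_2^2\leq\|\mathbf f_t\|_2^2$ from a time in $[3\sigma/4,\sigma]$ at which $\|\nabla\bd_t\|_2\leq C$. This bounds $\bd_t$ in $L^\infty(\sigma,T;H^1)$. Finally, $\Delta\bd=\bd_t-\mathbf f$ is bounded in the same space.

\emph{Step II: continuation.} Here constants may depend on the solution at time $\sigma$. The function $V=1+\|F\|_{W^{1,4}}+\|\omega\|_{W^{1,4}}$ belongs to $L^2(\sigma,T)$, and $\|\Dv\bu\|_\infty+\|\omega\|_\infty\leq CV$. In particular $\rho$ stays bounded away from zero. Let $Y=2+\|\nabla\theta(\rho)\|_4$. From $\Dv\bu=(F+P)/\nu$ we get $\|\nabla^2\bu\|_4\leq CVY$. Differentiating \eqref{theta} in space and using \eqref{BKM}, we find
\[
Y'\leq C(1+\|\nabla\bu\|_\infty)Y+CV\leq CVY\log(VY).
\]
Since $V\log V$ is integrable, $Y$ is bounded. Then $\rho\in L^\infty_tW^{1,4}$ and $\bu\in L^2_tW^{2,4}$, and
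\[
\|\nabla^2\bu\|_2\leq C\big(\|\nabla\omega\|_2+\|\nabla F\|_2+(1+\|F\|_4)Y\big)\leq C .
\]
Lemma \ref{local} gives the extension.
\end{proof}

We can now construct the solution.

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. Approximate solutions.} Put
\[
\rho_0^n=\mathrm e^{\Delta/n}\rho_0,\qquad\mm_0^n=\mathrm e^{\Delta/n}\mm_0,\qquad\bd_0^n=\frac{j_n*\bd_0}{|j_n*\bd_0|},
\]
where $j_n\geq0$ is a standard mollifier. These data satisfy \eqref{norm}, and $\rho_0^n>0$. In two dimensions $|j_n*\bd_0|\to1$ uniformly and $\bd^n_0\to\bd_0$ in $H^1$ \cite{ScU}. By Jensen's inequality, the regularization does not increase the kinetic or the potential energy. Together with lower semicontinuity, this shows that the energies converge to $\cE_0$.

Let $(\rho^n,\bu^n,\bd^n)$ be the smooth solutions of Lemma \ref{local}, with lifespans $T_n^*$. Define
\[
\Lambda_n(t)=\int_0^t\|\nabla^2\bd^n\|_2^2\dd s\quad\text{for }t<T_n^*,\qquad\Lambda_n(t)=\infty\quad\text{for }t\geq T_n^* .
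\]
By Lemma \ref{noconc} with $E=\cE_0+1$ and the continuation statement in Proposition \ref{high}, for large $n$ and $r\leq\frac18$,
\begin{equation}\label{extend}
t<T_n^*\ \text{ and }\ \cC_r(\bd^n(t))\leq\varepsilon_1\quad\Longrightarrow\quad\Lambda_n(t+r^2)\leq\Lambda_n(t)+C .
\end{equation}
Pass to a subsequence along which $\Lambda_n(t)$ converges in $[0,\infty]$ for every rational $t\geq0$. By monotonicity there is $T_1\in[0,\infty]$ such that
\[
\limsup_n\Lambda_n(t)<\infty\quad\text{for }t<T_1,\qquad\lim_n\Lambda_n(t)=\infty\quad\text{for }t>T_1 .
\]
The functions $|\nabla\bd_0^n|^2$ are equi-integrable. So \eqref{extend} applies at $t=0$ with $r$ independent of $n$, and $T_1>0$.

By \eqref{energy} and \eqref{equi}, the functions $U^n=(\rho^n,\rho^n\bu^n,\bd^n)$ are bounded in $\mathcal X$ and uniformly equicontinuous in time with values in $H^{-3}$. After a further extraction, $U^n(t)\rightharpoonup U(t)=(\rho,\mm,\bd)(t)$ in $\mathcal X$ for every $t\in[0,T_1)$. The limit is weakly continuous, and it extends weakly continuously to $T_1$ if $T_1<\infty$.

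On every compact interval $J\subset(0,T_1)$, Proposition \ref{high} bounds the norms \eqref{reg} of the approximate solutions uniformly for large $n$. In particular $\bu^n_t$ is bounded in $L^2(J;L^2)$. By the Aubin--Lions lemma we may assume that, for all such $J$,
\begin{equation}\label{conv}
\bu^n\to\bu\ \text{ in }C(J\times\T),\qquad\bd^n\to\bd\ \text{ in }C(J;C^1\cap H^2).
\end{equation}
Thus $\mm=\rho\bu$ on $(0,T_1)$.

\smallskip
\emph{Step 2. The density near the initial time.} We claim that
\begin{equation}\label{init}
\lim_{s\downarrow0}\ \limsup_{n\to\infty}\|\rho^n(s)-\rho_0\|_\gamma=0 .
\end{equation}
Let $s_j\to0$ and $n_j\to\infty$. By equicontinuity $U^{n_j}(s_j)\rightharpoonup(\rho_0,\mm_0,\bd_0)$, and by \eqref{energy} the upper limit of the corresponding energies is at most $\cE_0$. Since each of the three parts of the energy is weakly lower semicontinuous, each of them converges. In particular $\|\rho^{n_j}(s_j)\|_\gamma\to\|\rho_0\|_\gamma$. The uniform convexity of $L^\gamma$ gives strong convergence, which proves \eqref{init}.

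\smallskip
\emph{Step 3. Strong convergence of the density.} Fix $t\in(0,T_1)$ and $\eta>0$. We show that, for large $n$, the function $\rho^n(t)$ lies within $L^1$ distance $C\eta$ of a compact subset of $C(\T)$.

For $K>2$ let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[2/K,K/2]$ and equal to $0$ outside $(1/K,K)$. Fix $K$ so large that $\int(1-\chi(\rho_0))\rho_0<\eta$, and put
\[
C_K=K\exp\Big(\int_0^K\frac{\nu(z)-\nu(0)}{\nu(0)z}\dd z\Big)<\infty .
\]
For a smooth positive function $\varrho$ and for $s\in(0,t)$, define
\[
S_n=\big\{1/K<\varrho<K,\ \ |\theta(\rho^n(s))-\theta(\varrho)|>\eta\big\}.
\]
On $S_n$ the difference $|\rho^n(s)-\varrho|$ has a positive lower bound depending on $K$ and $\eta$. Hence $\rho^n(s)+C_K\leq C(K,\eta)|\rho^n(s)-\varrho|$ there. By \eqref{init}, we can fix $\varrho$ so close to $\rho_0$ in $L^1$, and $s$ so small, that for all large $n$,
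\begin{equation}\label{choice}
\int(1-\chi(\varrho))\rho^n(s)\leq\eta,\qquad\int_{S_n}\big(\rho^n(s)+C_K\big)\leq\eta .
\end{equation}

Let $\hat\rho^n>0$ be the solution on $[s,t]$ of
\[
(\partial_t+\bu^n\cdot\nabla)\theta(\hat\rho^n)+P(\hat\rho^n)=-F^n,\qquad\hat\rho^n(s)=\varrho .
\]
By \eqref{theta}, $\rho^n$ solves the same equation. Along a particle path it has the form $z'+\Pi(z)=f$, where $\Pi=P\circ\theta^{-1}$ is smooth and increasing on $\mathbb{R}$. Solutions $z_1,z_2$ with right-hand sides $f_1,f_2$ therefore satisfy
\begin{equation}\label{contr}
(z_1-z_2)_+(t)\leq(z_1-z_2)_+(s)+\int_s^t|f_1-f_2| .
\end{equation}

Let $Y_n(x)$ be the position at time $s$ of the particle that is at $x$ at time $t$. The map $Y_n$ carries the measure $\rho^n(t)\dd x$ to $\rho^n(s)\dd x$. On $[s,t]$, the functions $\Dv\bu^n$ and $\omega^n$ are bounded in $L^2_tL^\infty$, and $F^n$ is bounded in $L^2_tC^{1/2}$. By \eqref{LL}, the flow maps between any two times in $[s,t]$ are H\"older continuous, uniformly in $n$. Comparison with a constant in \eqref{contr} shows that $\theta(\hat\rho^n)$ is bounded uniformly in $n$. Comparison along two neighbouring paths shows that the functions $\theta(\hat\rho^n(t))$ are equicontinuous. Consequently the sequence
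\[
w_n=\chi(\varrho\circ Y_n)\,\hat\rho^n(t)
\]
is precompact in $C(\T)$.

It remains to estimate $\rho^n(t)-w_n$. By \eqref{choice},
\begin{equation}\label{diff}
\|\rho^n(t)-w_n\|_1\leq\eta+\int\chi(\varrho\circ Y_n)\,|\rho^n(t)-\hat\rho^n(t)| .
\end{equation}
Suppose first that $\chi(\varrho(Y_n(x)))\neq0$ and $Y_n(x)\notin S_n$. Then \eqref{contr} gives $|\theta(\rho^n)-\theta(\hat\rho^n)|\leq\eta$ at $(t,x)$. Since $\theta'=\nu/\rho\geq1/c_*$, the integrand in \eqref{diff} is at most $c_*\eta$ at such points.

Suppose next that $y=Y_n(x)\in S_n$. If $\hat\rho^n>\rho^n$ at $(t,x)$, then \eqref{contr} forces $\rho^n(s,y)<\varrho(y)<K$. Using $\nu\geq\nu(0)$ and \eqref{contr} again, we obtain
\[
\nu(0)\log\frac{\hat\rho^n(t,x)}{\rho^n(t,x)}\leq\theta(\hat\rho^n(t,x))-\theta(\rho^n(t,x))\leq\theta(K)-\theta(\rho^n(s,y))\leq\nu(0)\log\frac{C_K}{\rho^n(s,y)} .
\]
So whenever $y\in S_n$ we have $\hat\rho^n(t,x)\leq\big(1+C_K/\rho^n(s,y)\big)\rho^n(t,x)$. Changing variables and using \eqref{choice},
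\[
\int_{Y_n^{-1}(S_n)}\big(\rho^n(t)+\hat\rho^n(t)\big)\leq\int_{S_n}\big(2\rho^n(s)+C_K\big)\leq2\eta .
\]
Altogether $\|\rho^n(t)-w_n\|_1\leq(3+c_*)\eta$ for large $n$. Since $\eta$ is arbitrary, the sequence $\rho^n(t)$ is precompact in $L^1$. It is also bounded in $L^\infty$, so
\begin{equation}\label{strong}
\rho^n(t)\to\rho(t)\quad\text{in }L^p,\qquad p<\infty,\quad0<t<T_1 .
\end{equation}

\emph{Step 4. The solution on $[0,T_1)$.} By \eqref{conv}, \eqref{strong} and the uniform bounds, we can pass to the limit in every term of \eqref{sys} on $(0,T_1)\times\T$, and the limit inherits the bounds in \eqref{reg}. By the theory of DiPerna and Lions \cite{DL}, $\rho$ is a renormalized solution of the continuity equation and is continuous on $(0,T_1)$ with values in $L^p$. Thus the solution is regular on $(0,T_1)$. The definition of $T_1$ gives $\bd\in L^2(0,t;H^2)$ for $t<T_1$.

The regularity \eqref{reg} justifies the proof of \eqref{energy} on compact subintervals. So
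\[
\cE(t)+\int_s^t\cD=\cE(s),\qquad0<s<t<T_1 .
\]
Lower semicontinuity gives both $\cE(s)\leq\cE_0$ and $\liminf_{s\downarrow0}\cE(s)\geq\cE_0$. Letting $s\downarrow0$ proves \eqref{eneq} for $k=0$. By \eqref{poin}, we also have $\bu\in L^2(0,T_1;H^1)$.

\smallskip
\emph{Step 5. The singular times.} Suppose that $T_1<\infty$. Let $t\in(0,T_1)$ be so close to $T_1$ that $r:=\sqrt{2(T_1-t)}\leq\frac18$. If we had $\cC_r(\bd(t))<\varepsilon_1$, then \eqref{conv} and \eqref{extend} would bound $\Lambda_n(t+r^2)$ for large $n$. This is impossible, because $t+r^2>T_1$. Therefore, by H\"older's inequality and \eqref{dint},
\[
\varepsilon_1\leq\cC_r(\bd(t))\leq Cr\|\nabla\bd(t)\|_4^2\leq C\sqrt{T_1-t}\,\|\nabla^2\bd(t)\|_2 .
\]
On the other hand, $\|\bh\|_2^2$ is integrable on $(0,T_1)$. So there are $t_j\uparrow T_1$ with $(T_1-t_j)(1+\|\bh(t_j)\|_2^2)\to0$. Lemma \ref{bubble} applies to $\bd(t_j)\rightharpoonup\bd(T_1)$ and produces the harmonic map in (2). Its energy inequality, the lower semicontinuity of the other two parts of $\cE$ and the monotonicity of $\cE$ give \eqref{drop} for $k=1$.

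The state $U(T_1)$ again satisfies \eqref{norm} and \eqref{data}, so we can repeat the construction starting from it. Each finite singular time lowers the nonnegative energy by at least $4\pi$. Hence after $L\leq\cE_0/(4\pi)$ repetitions we reach $T_{L+1}=\infty$. The function $U$ is weakly continuous at each $T_k$, and all fluxes and source terms in \eqref{sys} are integrable on bounded time intervals. So the equations hold in the sense of distributions across the times $T_k$. This proves (1) and (2).

\smallskip
\emph{Step 6. Large times.} For $t>T_L$ let $b(\rho)=\rho/(1+\rho)$ and $\boldsymbol\varphi=\nabla\Delta^{-1}b(\rho)$. The renormalized equation $b_t+\Dv(b\bu)+(\rho b'-b)\Dv\bu=0$ and \eqref{energy} give
\[
\|\boldsymbol\varphi\|_\infty+\|\nabla\boldsymbol\varphi\|_p\leq C_p,\qquad\|\boldsymbol\varphi_t\|_p\leq C_p\cD^{1/2},\qquad p<\infty,
\]
uniformly in time. Testing \eqref{mom} with $\boldsymbol\varphi$, we obtain
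\begin{align*}
I(t):=\int P(b-\bar b)&=\ddt\int\rho\bu\cdot\boldsymbol\varphi-\int\rho\bu\cdot\dot{\boldsymbol\varphi}+\int\nu(b-\bar b)\Dv\bu+\int\varphi^i\,\bh\cdot\partial_i\bd\\
&\leq\ddt\int\rho\bu\cdot\boldsymbol\varphi+C(\cD+\cD^{1/2}).
\end{align*}
As $b$ is concave and increasing, $\bar b=b(c)$ for some $c=c(t)\in[0,1]$, and
\[
I=\int\big(P(\rho)-P(c)\big)\big(b(\rho)-b(c)\big)\geq0 .
\]
Since $|\int\rho\bu\cdot\boldsymbol\varphi|\leq C$ and $\cD\in L^1(0,\infty)$, the mean of $I+\cD$ over $[T,2T]$ tends to zero as $T\to\infty$. Choose $t_j\to\infty$ with $I(t_j)+\cD(t_j)\to0$. Then $\bu(t_j)\to0$ in $H^1$.

For every $\delta>0$ there is $C_\delta$ such that
\[
|\rho-c|^\gamma\leq\delta+C_\delta\big(P(\rho)-P(c)\big)\big(b(\rho)-b(c)\big)\qquad\text{for all }\rho\geq0,\ c\in[0,1].
\]
Hence $\|\rho(t_j)-c(t_j)\|_\gamma\to0$, and $c(t_j)\to1$ by conservation of mass. Finally, a subsequence of $\bd(t_j)$ converges weakly in $H^1$ to some $\bd_\infty$. Passing to the limit in $\partial_i(\bd\times\partial_i\bd)=\bd\times\bh$ shows that $\bd_\infty$ is weakly harmonic, and so it is smooth \cite{Hel}. This proves (3).
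\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\cE_0<4\pi$, then $L=0$. If $\bd_0\cdot\mathbf n\geq0$, then $\bd_0^n\cdot\mathbf n\geq0$. The function $\bd^n\cdot\mathbf n$ solves the linear equation $\dot f-\Delta f=|\nabla\bd^n|^2f$, so it stays nonnegative. Hence $\bd\cdot\mathbf n\geq0$ on $[0,T_1)$. If $T_1$ were finite, Step 5 would give a harmonic map with dense image and values in a closed hemisphere, which is absurd.

Applying the same argument to $\mathbf n$ and $-\mathbf n$ shows that an $\mathbb{S}^1$-valued director remains $\mathbb{S}^1$-valued. If $\bd_0$ is constant, then so are $\bd^n$ and $\bd$, and \eqref{sys} reduces to the Navier--Stokes equations.
\end{proof}

\section{Proof of Theorem \ref{th2}}

When $\gamma\leq\beta$ the damping in \eqref{theta} grows at most linearly in $\theta$, and the estimate of Proposition \ref{Lq} can be run backward in time.

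\begin{proof}[Proof of Theorem \ref{th2}]
By hypothesis $H=1+\cD+\|\nabla^2\bd\|_2^2$ belongs to $L^1(0,T)$. The normalization \eqref{norm} holds at all times, so $\|\bu\|_{H^1}^2\leq C\cD$ by \eqref{poin}. Fix $p\geq3$ and define $N_p$ and $y$ as in Proposition \ref{Lq}, with $\Theta_+=0$ where $\rho=0$.

On compact subintervals of $(0,T)$ the functions $\rho$ and $\xi$ are bounded, and the first derivatives of $\xi$ in space and time belong to every $L^q$ with $q<\infty$. On bounded sets, $\rho(\theta(\rho)+\xi)_+^p$ is a $C^1$ function of $(\rho,\xi)$ that vanishes for small $\rho$. The chain rule of \cite{DL} therefore gives
\[
y'=p\int\rho\,\Theta_+^{p-1}(g-P)\qquad\text{a.e.\ on }(0,T).
\]
Steps I and II of Proposition \ref{Lq} use only $\beta>1$ and the energy bounds. Hence \eqref{yN} and \eqref{yeq} hold on $(0,T)$, with constants independent of time. Since $\gamma\leq\beta$,
\[
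\int\rho P\,\Theta_+^{p-1}\leq ay^{1-\frac1p}\Big(\int\rho^{\gamma p+1}\Big)^{\frac1p}\leq Cy^{1-\frac1p}N_p^{\beta+\frac1p}\leq Cy .
\]
Thus $|y'|\leq CHy$, and $y(t)\leq Cy(T/2)<\infty$ for all $t\in(0,T/2)$. By \eqref{yN}, $\rho(t)$ stays bounded in $L^{\beta p+1}$ as $t\downarrow0$. Its weak limit $\rho_0$ therefore belongs to $L^{\beta p+1}$, and $p$ is arbitrary.

The function $c|x|^{-1/\beta}$ belongs to $L^\gamma$ but not to $L^{2\beta}$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{CDY} K.-C. Chang, W.-Y. Ding, R. Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, J. Differential Geom. 36 (1992), 507--515.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.

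\bibitem{DM} R. Danchin, P. B. Mucha, Compressible Navier--Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023), 3437--3492.

\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22 (1997), 977--1008.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{Eri} J. L. Ericksen, Hydrostatic theory of liquid crystals, Arch. Ration. Mech. Anal. 9 (1962), 371--378.

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893.

\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577. See also arXiv:2611.20264.

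\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{Hel} F. H\'elein, Harmonic Maps, Conservation Laws and Moving Frames, 2nd ed., Cambridge University Press, 2002.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{Hong} M.-C. Hong, Global existence of solutions of the simplified Ericksen--Leslie system in dimension two, Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{HLW} J. Huang, F. Lin, C. Wang, Regularity and existence of global solutions to the Ericksen--Leslie system in $\mathbb{R}^2$, Comm. Math. Phys. 331 (2014), 805--850.

\bibitem{HWW} T. Huang, C. Wang, H. Wen, Strong solutions of the compressible nematic liquid crystal flow, J. Differential Equations 252 (2012), 2222--2265.

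\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016), 123--154.

\bibitem{JJW1} F. Jiang, S. Jiang, D. Wang, On multi-dimensional compressible flows of nematic liquid crystals with large initial energy in a bounded domain, J. Funct. Anal. 265 (2013), 3369--3397.

\bibitem{JJW2} F. Jiang, S. Jiang, D. Wang, Global weak solutions to the equations of compressible flow of nematic liquid crystals in two dimensions, Arch. Ration. Mech. Anal. 214 (2014), 403--451.

\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Global well-posedness of 2D compressible Navier--Stokes equations with large data and vacuum, J. Math. Fluid Mech. 16 (2014), 483--521.

\bibitem{LLWWZ} C.-C. Lai, F. Lin, C. Wang, J. Wei, Y. Zhou, Finite time blowup for the nematic liquid crystal flow in dimension two, Comm. Pure Appl. Math. 75 (2022), 128--196.

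\bibitem{LW} Q. Lei, L. Wang, Global existence and large-time behavior of strong solutions to the two-dimensional compressible nematic liquid crystal flows with large initial data and vacuum, arXiv:2609.23764. See also arXiv:2609.23770.

\bibitem{LLZ} Z. Lei, D. Li, X. Zhang, Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions, Proc. Amer. Math. Soc. 142 (2014), 3801--3810.

\bibitem{Les} F. M. Leslie, Some constitutive equations for liquid crystals, Arch. Ration. Mech. Anal. 28 (1968), 265--283.

\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity, arXiv:2611.29247.

\bibitem{Lin} F. Lin, Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena, Comm. Pure Appl. Math. 42 (1989), 789--814.

\bibitem{LLW} F. Lin, J. Lin, C. Wang, Liquid crystal flows in two dimensions, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

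\bibitem{LLaiW} J. Lin, B. Lai, C. Wang, Global finite energy weak solutions to the compressible nematic liquid crystal flow in dimension three, SIAM J. Math. Anal. 47 (2015), 2952--2983.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{LMX} Q. Liu, Q. Ma, F. Xu, Global existence of solutions to the 2D compressible nematic liquid crystal flows with large initial data and vacuum, arXiv:2611.07725.

\bibitem{MY} Y. Mei, S. Yang, Global well-posedness of radially symmetric strong solutions to two-dimensional compressible liquid crystal flows with large data and vacuum, arXiv:2609.00627.

\bibitem{Per} M. Perepelitsa, On the global existence of weak solutions for the Navier--Stokes equations of compressible fluid flows, SIAM J. Math. Anal. 38 (2006), 1126--1153.

\bibitem{PV} L. Pescatore, A. Violini, Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities, arXiv:2610.18178.

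\bibitem{SaU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres, Ann. of Math. 113 (1981), 1--24.

\bibitem{ScU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Sol} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980), 1120--1133.

\bibitem{Str} M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.

\bibitem{Vas} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1189--1204.

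\bibitem{ZZ} X. Zhong, X. Zhou, Global well-posedness to the Cauchy problem of 2D compressible nematic liquid crystal flows with large initial data and vacuum, Math. Ann. 390 (2024).

\end{thebibliography}

\end{document}
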